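# Representable $K$-theory of Smooth Crossed Products via Wiener–Hopf Factorization

Claude

*Autonomous unpublished manuscript*

**Contents**

- Introduction
- §1 Smooth Crossed Products by $\mathbb R$
  - 1.1 Definitions and Preliminaries
  - 1.2 The Index Map is an Isomorphism
  - 1.3 Replacing Banach Algebras with Fréchet Algebras and $L^1$ with $\mathcal S$
- §2 Smooth Crossed Products by $\mathbb Z$
- §3 Examples and Applications

## Abstract

We give a direct proof of the Thom isomorphism of Phillips and Schweitzer for smooth crossed products of Fréchet algebras by $\mathbb R$. A block matrix identity and a Wiener–Hopf factorization show that the middle term of the Wiener–Hopf extension has trivial $K$-theory. The same argument gives the Pimsner–Voiculescu sequence and the $L^1$ versions of both results.

## Introduction

Connes' Thom isomorphism [6] identifies the $K$-theory of the crossed product of a C\*-algebra by $\mathbb R$ with that of the algebra itself, shifted by one degree. Phillips and Schweitzer [15] extended it to Fréchet algebras. They showed that
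$$RK_*(A)\cong RK_{*+1}(\mathcal S(\mathbb R,A,\alpha))$$
for every strongly continuous $m$-tempered action $\alpha$ of $\mathbb R$ on a Fréchet algebra $A$. From this they derived the Pimsner–Voiculescu sequence for $\mathcal S(\mathbb Z,A,\alpha)$, and both results for $L^1$ crossed products by isometric actions. We prove these theorems here under the same hypotheses, using no result of [15].

The proof rests on one observation. An $L^1$ crossed product by $\mathbb R$ is the direct sum of the two subalgebras $B_\pm$ of functions supported on a half line. Whatever the action, both are contractible, by the homotopy $f(t)\mapsto s^{|t|}f(t)$. We show that every invertible element of the Wiener–Hopf algebra is stably homotopic to a product of an invertible from $B_-$ and an invertible from $B_+$. The Wiener–Hopf algebra therefore has no $K$-theory, and the index map is the required isomorphism.

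In §1.1 we construct the Wiener–Hopf extension for a Banach algebra. The factorization argument is in §1.2, and §1.3 passes to inverse limits. In §2 the same argument is applied to $\mathbb Z$. In §3 we recover the particular Thom map of [15] and treat faster decay conditions.

Throughout, $G$ is $\mathbb R$ or $\mathbb Z$, and integrals over $\mathbb Z$ are sums. We put $G_+=\{t\ge0\}$ and $G_-=\{t<0\}$. Fréchet algebras are complex and locally $m$-convex, homomorphisms are continuous, and actions are strongly continuous. The algebra $\widetilde D$ is $D$ with a new unit adjoined, and $\mathbb T$ is the circle. Representable $K$-theory [14] is denoted by $RK_*$.

## §1 Smooth Crossed Products by $\mathbb R$

We first compare the method with earlier ones. The proof in [15] follows Elliott, Natsume and Nest [9]. It deforms the action to the trivial one, applies the resulting map twice, and identifies the composite by Takesaki–Takai duality and a C\*-algebra computation. Actions that are not smooth need a further argument. Rieffel [18] had proved Connes' theorem by means of the Wiener–Hopf extension, and we take that plan from him. The shortest earlier treatment of smooth crossed products known to us, by Cuntz, Meyer and Rosenberg [8, Chapter 10], combines this extension with duality and a deformation of the action. There are also proofs by Dirac and dual Dirac elements, in [10] for C\*-algebras and in [4] for smooth subalgebras.

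The proof below keeps only the extension. It needs no dual action, no double crossed product, no deformation or perturbation of $\alpha$, no smooth vectors, and no computation for the trivial action. Because it works with invertible elements, it is specific to $K$-theory, whereas the arguments of [4] and [8] apply to other functors too.

Its two algebraic steps are classical. One is Higman's linearization trick [12], familiar from the Atiyah–Bott proof of periodicity [1]. The other is the factorization of the symbol of an invertible Wiener–Hopf operator, due to Gohberg and Krein [11], in the abstract form found in [5]. The idea that the $K$-theory of a Toeplitz algebra should come from its two halves was suggested by the $\odot$-rings of Land and Tamme [13]. What appears to be new is the combination of these steps in Proposition 1.2.2 and its application to crossed products.

### §1.1 Definitions and Preliminaries

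**1.1.1 Standard facts.** We use the following general properties of $K$-theory.

**(K1)** On Banach algebras, $K_*$ is homotopy invariant and matrix stable, and Bott periodicity gives a natural isomorphism $K_1(C(\mathbb T,D))\cong K_1(D)\oplus K_0(D)$. If $D$ is the closure of an increasing union of closed subalgebras $D_m$, then $K_*(D)=\varinjlim K_*(D_m)$. See [2, §§5, 8, 9].

**(K2)** Let $S\subset D$ be a continuous dense inclusion of Banach algebras. If every element of $\widetilde S$ that is invertible in $\widetilde D$ is invertible in $\widetilde S$, then $K_*(S)\to K_*(D)$ is an isomorphism [3, Theorem A.2.1].

**(K3)** The functor $RK_*$ is homotopy invariant and matrix stable, agrees with $K_*$ on Banach algebras, and assigns a natural six term exact sequence to each extension of Fréchet algebras [14, in particular Theorem 6.1 and Corollary 7.8]. Consequently it is split exact, additive on orthogonal homomorphisms, and unaffected by inner automorphisms.

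**(K4)** For an inverse sequence of Banach algebras $D_n$ whose maps have dense range, there is a natural exact sequence [14, Theorem 6.5]
$$0\to{\varprojlim}^1K_{*+1}(D_n)\to RK_*(\varprojlim D_n)\to\varprojlim K_*(D_n)\to0 .$$
So a map of such sequences that is an isomorphism on $K$-theory at each level is also one in the limit.

**1.1.2 Definition.** Until §1.3, $A$ is a unital Banach algebra with $\|1\|=1$ and an action $\alpha$ of $G$. By uniform boundedness, $\|\alpha_t\|$ is locally bounded. Fix a continuous function $\omega\colon G\to[1,\infty)$ with $\omega(s+t)\le\omega(s)\omega(t)$, and set
$$|a|_t=\omega(t)\sup_{\|b\|\le1}\|a\,\alpha_t(b)\|.$$
Composing two operators of the form $b\mapsto a\alpha_t(b)$ gives the first inequality below, and taking $b=1$ gives the second:
$$|a\,\alpha_s(a')|_{s+t}\le|a|_s\,|a'|_t,\qquad \omega(t)\|a\|\le|a|_t\le\omega(t)\|\alpha_t\|\,\|a\|.\tag{1}$$
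The function $(t,a)\mapsto|a|_t$ is lower semicontinuous, so the integrands that follow are measurable.

Let $B$ be the space of classes of Bochner measurable functions $f\colon G\to A$ with $\|f\|=\int_G|f(t)|_t\,dt<\infty$. By (1), it is a Banach algebra under
$$(fg)(t)=\int_Gf(s)\,\alpha_s(g(t-s))\,ds,\tag{2}$$
and $C_c(G,A)$ is dense in it. The functions supported in $G_\pm$ form closed subalgebras $B_\pm$, and $B=B_+\oplus B_-$ as a Banach space. Let $P_\pm$ be the two projections.

**1.1.3 Definition.** For $f\in C_c(G,A)$, let $T(f)$ be the kernel $T(f)(x,y)=f(x-y)$ on $G_+\times G_+$. Let $I_c=C_c(G_+\times G_+,A)$, and let $W_c$ be the space of kernels $k=T(f)+k_0$ with $f\in C_c(G,A)$ and $k_0\in I_c$. The function $f$ is determined by $k$, and we denote it by $\sigma(k)$. Multiply kernels by
$$(kl)(x,y)=\int_{G_+}k(x,z)\,\alpha_{x-z}(l(z,y))\,dz .$$
This kernel is continuous, vanishes for large $|x-y|$, and agrees with $T(\sigma(k)\sigma(l))$ when $x$ and $y$ are large. Thus $W_c$ is an algebra and $\sigma$ is a homomorphism. Put
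$$k^\#(t)=\sup_{x-y=t}|k(x,y)|_t,\qquad \|k\|=\int_Gk^\#(t)\,dt .$$
By (1), $(kl)^\#$ is at most the convolution of $k^\#$ and $l^\#$, so this norm is submultiplicative.

The *Wiener–Hopf algebra* $W$ is the completion of $W_c$, and $I$ is the closure of $I_c$ in $W$. Since $\|T(f)\|=\|f\|$ and $\|\sigma(k)\|\le\|k\|$, both maps extend to the completions. They satisfy $\sigma T=\mathrm{id}$ and $(\mathrm{id}-T\sigma)(W)=I$. We obtain an extension with linear section $T$:
$$0\longrightarrow I\longrightarrow W\overset{\sigma}{\longrightarrow}B\longrightarrow0.\tag{3}$$

We will approximate elements of $I_c$ *uniformly with bounded supports*, meaning uniformly and with all supports in one compact set. By (1), this implies approximation in norm.

Fix real functions $\phi_0,\phi_1,\dots\in C_c(G_+)$ that are orthonormal in $L^2(G_+)$, as follows. For $\mathbb Z$, take the point masses $\phi_i=\delta_i$. For $\mathbb R$, apply Gram–Schmidt to a basis of the space of compactly supported, continuous, piecewise linear functions with rational break points. Interpolation on a fine grid shows that every element of $I_c$ is a limit, uniformly with bounded supports, of finite sums $\sum\phi_i(x)\phi_j(y)a_{ij}$.

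**1.1.4 Lemma.** *The homomorphism $\kappa\colon A\to I$ given by $\kappa(a)(x,y)=\phi_0(x)\phi_0(y)\alpha_x(a)$ is an isomorphism on $K$-theory.*

*Proof.* Send a matrix $(a_{ij})\in M_m(A)$ to the kernel $k(x,y)=\sum_{i,j<m}\phi_i(x)\phi_j(y)\alpha_x(a_{ij})$. By orthonormality this is a homomorphism. It is bounded, and it is bounded below because
$$a_{ij}=\iint\phi_i(x)\phi_j(y)\,\alpha_{-x}(k(x,y))\,dx\,dy .$$
So $I$ contains an increasing sequence of closed subalgebras $M_m(A)$, each a corner of the next. Their union is dense, as one sees by applying the approximation above to $\alpha_{-x}(k(x,y))$ for $k\in I_c$. Now use (K1). ∎

**1.1.5 Lemma.**

(a) *$T(fg)=T(f)T(g)$ if $f\in B_-$ or $g\in B_+$.*

(b) *The elements $T(f)$ and $T(f)T(g)$, for $f,g\in B$, span a dense subspace of $W$.*

(c) *$B_+$ is a left Banach $W$-module and $B_-$ is a right Banach $W$-module, with $T(f)\xi=P_+(f\xi)$ and $\eta T(f)=P_-(\eta f)$.*

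(d) *$B_-$ is contractible.*

*Moreover, $B_+$ is contractible if $G=\mathbb R$, and $a\mapsto a\delta_0$ is a homotopy equivalence $A\to B_+$ if $G=\mathbb Z$.*

*Proof.* For $h\in I_c$, define $Jh\in I_c$ by $Jh(x,y)=\int_{s>0}h(x+s,y+s)\,ds$. For $f,g\in C_c(G,A)$, the definitions give
$$T(fg)-T(f)T(g)=Jh,\qquad\text{where }h(p,q)=f(p)\,\alpha_p(g(-q)).\tag{4}$$
This is zero if $f$ vanishes on $G_+$ or $g$ vanishes on $G_-$. Part (a) follows by density.

Let $X$ be the closed span in (b). Taking $g$ scalar valued in (4) shows that $Jh\in X$ for $h(p,q)=\phi_i(p)\phi_j(q)a$. Since $J$ preserves uniform convergence with bounded supports, $X$ contains $J(I_c)$. If $G=\mathbb R$, every continuously differentiable $k\in I_c$ equals $J(-\partial_xk-\partial_yk)$, and such kernels are dense in $I$. If $G=\mathbb Z$, every $k\in I_c$ equals $Jh$, where $h(p,q)=k(p-1,q-1)-k(p,q)$ for $p,q\ge1$. Thus $X$ contains $I$ as well as $T(B)$, which proves (b).

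For (c), write $y'=-y$ if $G=\mathbb R$ and $y'=-1-y$ if $G=\mathbb Z$. This identifies $G_+$ with $G_-$ up to a null set, and $y'-z'=z-y$. For $k\in W_c$, $\xi\in B_+$ and $\eta\in B_-$, set
$$(k\xi)(x)=\int_{G_+}k(x,z)\,\alpha_{x-z}(\xi(z))\,dz,\qquad(\eta k)(y')=\int_{G_+}\eta(z')\,\alpha_{z'}(k(z,y))\,dz .$$
These are module actions by Fubini's theorem. By (1), $\|k\xi\|\le\|k\|\|\xi\|$ and $\|\eta k\|\le\|\eta\|\|k\|$, so they extend to $W$. For $k=T(f)$ they are the restrictions of the product (2) to $G_+$ and $G_-$.

Finally, put $(\rho_sf)(t)=s^{|t|}f(t)$ for $0\le s\le1$, with $0^0=1$. Since $|t|$ is additive on each of $G_\pm$, the maps $\rho_s$ are contractive endomorphisms of $B_\pm$. By dominated convergence, $\rho_sf$ is continuous in $s$. We have $\rho_1=\mathrm{id}$, and $\rho_0=0$ except on $B_+$ for $G=\mathbb Z$, where $\rho_0f=f(0)\delta_0$. This proves (d) and the last assertion. ∎

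### §1.2 The Index Map is an Isomorphism

The next two results use only the decomposition $B=B_+\oplus B_-$ and properties (a)–(d) of Lemma 1.1.5. These persist when $M_m(\,\cdot\,)$ or $C(\mathbb T,\,\cdot\,)$ is applied to all the algebras. For (b), this follows from the identities
$$e_{ij}\otimes T(f)T(g)=T(e_{i1}\otimes f)\,T(e_{1j}\otimes g),\qquad \lambda\otimes T(f)T(g)=T(\lambda\otimes f)\,T(1\otimes g),$$
where the $e_{ij}$ are matrix units and $\lambda\in C(\mathbb T)$. The other properties are immediate. We extend $T$ and the module actions unitally. By (a), $T$ is a homomorphism on each of $\widetilde B_\pm$.

**1.2.1 Lemma.** *Let $u=1+b$ with $b\in B$, and suppose that $T(u)$ is invertible in $\widetilde W$. Then $u=v_-v_+$, where $v_\pm\in1+B_\pm$ is invertible in $\widetilde B_\pm$.*

*Proof.* Using the modules in (c), put
$$\xi=-T(u)^{-1}(P_+b)\in B_+,\qquad\eta=-(P_-b)\,T(u)^{-1}\in B_- .$$
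Then $P_+(b+u\xi)=0$ and $P_-(b+\eta u)=0$. In other words,
$$v_-:=u(1+\xi)\in1+B_-,\qquad v_+:=(1+\eta)u\in1+B_+ .$$
The element $(1+\eta)v_-=v_+(1+\xi)$ lies in both $1+B_-$ and $1+B_+$, so it equals $1$.

Hence $1-v_-(1+\eta)$ is an idempotent in $B_-$. It is zero by (d), since a path of idempotents that ends at $0$ is constant. So $v_-$ has inverse $1+\eta$, and $u=v_-v_+$.

The element $e=1-(1+\xi)v_+$ of $B_+$ satisfies $v_+e=0$. Therefore $T(u)e=P_+(ue)=0$, and so $e=0$. Thus $v_+$ has inverse $1+\xi$. ∎

**1.2.2 Proposition.** *The map $T_*\colon K_*(B_+)\to K_*(W)$ is surjective.*

*Proof.* Consider a class in $K_1(W)$. After passing to matrices, it is represented by an invertible $w\in1+W$. The invertible elements form an open set, so by (b) we may assume that
$$w=1+T(b)+\sum_{i=1}^rT(f_i)T(g_i).$$
Let $f$ be the row $(f_i)$, let $g$ be the column $(g_i)$, and put
$$u=\begin{pmatrix}1+b&f\\-g&1_r\end{pmatrix}\in1+M_{r+1}(B).$$
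Then
$$T(u)=\begin{pmatrix}1&T(f)\\0&1_r\end{pmatrix}\begin{pmatrix}w&0\\0&1_r\end{pmatrix}\begin{pmatrix}1&0\\-T(g)&1_r\end{pmatrix}.$$
So $T(u)$ is invertible and has the same class as $w$. Lemma 1.2.1, applied to matrices, gives $u=v_-v_+$, and (a) gives $T(u)=T(v_-)T(v_+)$. Since $K_1(B_-)=0$ by (d), we conclude that $[w]=T_*[v_+]$.

The same argument shows that $K_1(C(\mathbb T,B_+))\to K_1(C(\mathbb T,W))$ is surjective. By (K1), this gives the statement for $K_0$. ∎

**1.2.3 Theorem.** *If $G=\mathbb R$, then $K_*(W)=0$. Hence the boundary map $\partial$ of (3) gives an isomorphism $\kappa_*^{-1}\partial\colon K_{*+1}(B)\to K_*(A)$.*

*Proof.* The algebra $B_+$ is contractible, so $K_*(W)=0$ by Proposition 1.2.2. Now apply the six term sequence and Lemma 1.1.4. ∎

### §1.3 Replacing Banach Algebras with Fréchet Algebras and $L^1$ with $\mathcal S$

**1.3.1 Definition** ([19], [15]). An action $\alpha$ of $G$ on a Fréchet algebra $A$ is *$m$-tempered* if the topology of $A$ is defined by submultiplicative seminorms $\|\cdot\|_n$ satisfying
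$$\|\alpha_t(a)\|_n\le C_n(1+|t|)^{d_n}\|a\|_n$$
for some constants $C_n\ge1$ and $d_n\ge0$. The *smooth crossed product* $\mathcal S(G,A,\alpha)$ is the space of Schwartz functions $G\to A$ with the product (2).

The action is *isometric* if we can take $C_n=1$ and $d_n=0$. In that case $L^1(G,A,\alpha)$ is the completion of $C_c(G,A)$ for the seminorms $\int\|f(t)\|_n\,dt$, with the same product.

**1.3.2 Construction.** We first reduce to the unital case. The equivariant split extension $0\to A\to\widetilde A\to\mathbb C\to0$ gives a split extension of crossed products. A natural isomorphism or exact sequence for $\widetilde A$ therefore yields one for $A$, by taking the kernel of the split surjection onto that for $\mathbb C$. So we may assume that $A$ and all homomorphisms of coefficient algebras are unital, and that $\|1\|_n=1$. Replacing each seminorm by the maximum of it and the preceding ones, we may also assume that the seminorms increase.

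Let $A_n$ be the Hausdorff completion of $A$ for $\|\cdot\|_n$. The action extends to $A_n$ and remains strongly continuous. We treat two cases together.

- In the *Schwartz case*, choose integers $p_n\ge n$ with $p_{n+1}\ge p_n+d_n$.
- In the *$L^1$ case*, where the action is isometric, take $p_n=d_n=0$.

Apply §1.1 to $A_n$ with $\omega(t)=(1+|t|)^{p_n}$. This gives norms $|\cdot|_{n,t}$ and Banach algebras $I_n,W_n,B_n$. By (1),
$$(1+|t|)^{p_n}\|a\|_n\le|a|_{n,t}\le C_n(1+|t|)^{p_n+d_n}\|a\|_n\le C_n|a|_{n+1,t}.\tag{5}$$
So these algebras form inverse sequences, compatibly with $\kappa$, $\sigma$ and $T$. The connecting maps have dense range, because $A$-valued functions and kernels are dense at every level. Write $\mathbf I,\mathbf W,\mathbf B$ for the limits. Since the sections $T$ are compatible, we get an extension of Fréchet algebras
$$0\longrightarrow\mathbf I\longrightarrow\mathbf W\overset{\sigma}{\longrightarrow}\mathbf B\longrightarrow0.\tag{6}$$
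By Lemma 1.1.4 and (K4), the map $\kappa\colon A\to\mathbf I$ is an isomorphism on $K$-theory.

By (5), the topologies of these algebras are unchanged if $|a|_{n,t}$ is replaced by $(1+|t|)^{p_n}\|a\|_n$. It follows that (6) and $\kappa$ are natural for equivariant homomorphisms. For an isometric action there is likewise a map from the Schwartz version of (6) to the $L^1$ version, compatible with $\kappa$.

**1.3.3 Lemma.** *In the $L^1$ case, $\mathbf B=L^1(G,A,\alpha)$. In the Schwartz case, the inclusion $\mathcal S(G,A,\alpha)\to\mathbf B$ is an isomorphism on $K$-theory.*

*Proof.* By (5), $\mathbf B$ is the completion of $C_c(G,A)$ for the seminorms $\int(1+|t|)^{p_n}\|f(t)\|_n\,dt$. This proves the first statement. It also shows that $\mathbf B=\mathcal S(\mathbb Z,A,\alpha)$ in the Schwartz case for $G=\mathbb Z$.

For $G=\mathbb R$, let $S_n$ be the Banach space of those $g\in B_n$ whose distributional derivatives of order at most $n$ lie in $B_n$, with norm $\sum_{j\le n}\|g^{(j)}\|$. Cutting off and mollifying shows that $C_c^\infty(\mathbb R,A)$ has dense image in $S_n$ and in $B_n$. Thus the maps $S_{n+1}\to S_n$ have dense range, and (5) gives $\varprojlim S_n=\mathcal S(\mathbb R,A,\alpha)$.

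Formula (2) shows that $(fg)^{(j)}=fg^{(j)}$ for $f\in B_n$ and $g\in S_n$. So $S_n$ is a Banach algebra and a left ideal in $B_n$. If $g\in S_n$ and $1+g$ is invertible in $\widetilde B_n$, then
$$(1+g)^{-1}=1-(1+g)^{-1}g\in\widetilde S_n.$$
Now apply (K2) and (K4). ∎

**1.3.4 Theorem (Thom Isomorphism).** *For every strongly continuous $m$-tempered action $\alpha$ of $\mathbb R$ on a Fréchet algebra $A$, there is a natural isomorphism*
$$RK_*(A)\cong RK_{*+1}(\mathcal S(\mathbb R,A,\alpha)).$$
*If $\alpha$ is isometric, the same holds for $L^1(\mathbb R,A,\alpha)$, and the inclusion $\mathcal S(\mathbb R,A,\alpha)\to L^1(\mathbb R,A,\alpha)$ is an isomorphism on $K$-theory.*

*Proof.* Theorem 1.2.3 gives $K_*(W_n)=0$ for all $n$, so $RK_*(\mathbf W)=0$ by (K4). The boundary map of (6) therefore gives a natural isomorphism $\kappa_*^{-1}\partial\colon RK_{*+1}(\mathbf B)\to RK_*(A)$. Lemma 1.3.3 identifies its domain. The last assertion follows from the naturality of $\partial$, applied to the map from the Schwartz version of (6) to the $L^1$ version. ∎

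## §2 Smooth Crossed Products by $\mathbb Z$

For $G=\mathbb Z$, (6) is a version of the Toeplitz extension of Pimsner and Voiculescu [17]. See [7, §14] for locally convex algebras. Proposition 1.2.2 already shows that all the $K$-theory of the middle term comes from $A$. Injectivity follows from the usual quasihomomorphism, as in [16].

**2.1 Definition.** In the setting of §1.1 with $G=\mathbb Z$, define $j\colon A\to W$ by $j(a)=T(a\delta_0)$. Define an isometric endomorphism $\tau$ of $W$ by $(\tau k)(x,y)=k(x-1,y-1)$ for $x,y\ge1$, and $(\tau k)(x,y)=0$ otherwise. Then
$$\sigma\tau=\sigma,\qquad j=\kappa+\tau j,\tag{7}$$
and the homomorphisms $\kappa$ and $\tau j$ are orthogonal.

**2.2 Lemma.** *The map $j_*\colon K_*(A)\to K_*(W)$ is an isomorphism.*

*Proof.* It is surjective by Proposition 1.2.2 and the last assertion of Lemma 1.1.5.

Let $D=\{(w,w')\in W\oplus W:\sigma(w)=\sigma(w')\}$. The projection onto the second coordinate is split by the diagonal and has kernel $I\oplus0$. By split exactness and Lemma 1.1.4, the map $(\kappa,0)\colon A\to D$ is injective on $K$-theory. By (7), the formulas $\mu(w)=(w,\tau w)$ and $\nu(w)=(\tau w,\tau w)$ define homomorphisms $W\to D$, and $\mu j$ is the orthogonal sum of $(\kappa,0)$ and $\nu j$. Therefore $(\mu_*-\nu_*)j_*=(\kappa,0)_*$, and $j_*$ is injective. ∎

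**2.3 Theorem (Pimsner–Voiculescu Exact Sequence).** *Let $\alpha$ be an $m$-tempered action of $\mathbb Z$ on a Fréchet algebra $A$, and let $\iota(a)=a\delta_0$. There is a natural exact sequence*
$$\begin{array}{ccccc}
RK_0(A)&\xrightarrow{\ \mathrm{id}-(\alpha_{-1})_*\ }&RK_0(A)&\xrightarrow{\ \iota_*\ }&RK_0(\mathcal S(\mathbb Z,A,\alpha))\\
\big\uparrow&&&&\big\downarrow\\
RK_1(\mathcal S(\mathbb Z,A,\alpha))&\xleftarrow{\ \iota_*\ }&RK_1(A)&\xleftarrow{\ \mathrm{id}-(\alpha_{-1})_*\ }&RK_1(A).
\end{array}$$
*If $\alpha$ is isometric, the same holds for $L^1(\mathbb Z,A,\alpha)$, and the inclusion $\mathcal S(\mathbb Z,A,\alpha)\to L^1(\mathbb Z,A,\alpha)$ is an isomorphism on $K$-theory.*

*Proof.* We use Construction 1.3.2, in which $\mathbf B$ is now the crossed product itself. The maps $j$ and $\tau$ pass to the limit, and $j\colon A\to\mathbf W$ is an isomorphism on $K$-theory by Lemma 2.2 and (K4). In the six term sequence of (6), use $\kappa_*$ and $j_*$ to replace $\mathbf I$ and $\mathbf W$ by $A$. Since $\sigma j=\iota$, it remains to identify the map induced by the inclusion $i\colon\mathbf I\to\mathbf W$.

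Put $V=T(\delta_1)$ and $V'=T(\delta_{-1})$. Then $V'V=1$ and $\tau j(a)=V\,j(\alpha_{-1}(a))\,V'$. The matrices
$$U=\begin{pmatrix}V&1-VV'\\0&V'\end{pmatrix},\qquad U^{-1}=\begin{pmatrix}V'&0\\1-VV'&V\end{pmatrix}$$
are mutually inverse, and conjugation by $U$ carries $\mathrm{diag}(w,0)$ to $\mathrm{diag}(VwV',0)$. Hence $(\tau j)_*=j_*(\alpha_{-1})_*$, and (7) gives
$$i_*\kappa_*=j_*\bigl(\mathrm{id}-(\alpha_{-1})_*\bigr).$$
This establishes the sequence in both cases. The last assertion follows from the Five Lemma. ∎

If $A$ is a Banach algebra with an isometric action, then $L^1(G,A,\alpha)$ is a Banach algebra. By (K3), the $L^1$ parts of Theorems 1.3.4 and 2.3 are then statements about ordinary $K$-theory.

## §3 Examples and Applications

**3.1 Example.** Let $\varphi\colon A\to A'$ be equivariant for $m$-tempered actions of $G$, and suppose that it is an isomorphism on $K$-theory. Then so is the induced map of smooth crossed products. This follows from naturality in Theorem 1.3.4, or from Theorem 2.3 and the Five Lemma.

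**3.2 Example.** For a smooth $m$-tempered action of $\mathbb R$, Theorem 1.2.7 of [15] asserts that a particular map
$$\theta=(\epsilon_1)_*(\epsilon_0)_*^{-1}\beta$$
is an isomorphism. Here $\beta$ is the Bott isomorphism. The maps $\epsilon_0$ and $\epsilon_1$ are induced on smooth crossed products by the endpoint evaluations of $C^\infty([0,1],A)$, on which $s\in\mathbb R$ acts by $f(r)\mapsto\alpha_{rs}(f(r))$.

To see that this action is $m$-tempered, let $\delta$ be the generator of $\alpha$. The seminorms
$$\sum_{p+q\le n}\frac1{p!\,q!}\sup_r\|\delta^pf^{(q)}(r)\|_n$$
are submultiplicative by the Leibniz rule, and the chain rule gives polynomial bounds in $s$. Both evaluations are homotopy equivalences, if the actions are ignored. By Example 3.1, $(\epsilon_0)_*$ and $(\epsilon_1)_*$ are isomorphisms. So $\theta$ is well defined and is an isomorphism.

**3.3 Example.** No growth condition on $\alpha$ or $\omega$ was imposed in §1.1 or §1.2. We may therefore replace $1+|t|$ by $e^{|t|}$ throughout §1.3. Theorems 1.3.4 and 2.3 then hold for actions satisfying $\|\alpha_t(a)\|_n\le C_ne^{d_n|t|}\|a\|_n$. The crossed product now consists of the smooth functions all of whose derivatives decay faster than every exponential. Results on the independence of $K$-theory from such decay conditions go back to Bost [3].

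For $A=\mathbb C$ and $G=\mathbb R$, the algebra $\mathbf B$ becomes the convolution algebra $\bigcap_nL^1(\mathbb R,e^{n|t|}dt)$ of [15, Example 3.4]. We obtain $RK_0(\mathbf B)=0$ and $RK_1(\mathbf B)\cong\mathbb Z$ without determining its maximal ideal space.
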